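\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\des}{{\rm des}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\qQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\tT}{{\mathcal T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bone}{{\mathbf 1}}

\begin{document}
\title[Gamma-positivity of Gorenstein polytopes]
{Gamma-positivity of Gorenstein polytopes and of nonobtuse fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferroni and Higashitani conjectured that every Gorenstein lattice
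polytope with a quadratic triangulation has a $\gamma$-positive
$h^\ast$-polynomial. This paper writes the $h^\ast$-polynomial of a
Gorenstein polytope with a unimodular triangulation as a sum of shifted
$h$-polynomials of links of interior faces. It follows that their
conjecture is a consequence of Gal's conjecture on flag spheres. Gal's
conjecture is then proven for all complete simplicial fans with no
obtuse dihedral angle. The conjecture of Ferroni and Higashitani is
deduced unconditionally for all Gorenstein alcoved polytopes, along with
a combinatorial interpretation of their gamma-vectors. This extends
Br\"and\'en's theorem on graded posets.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\qQ \subset \RR^n$ be an $n$-dimensional lattice polytope. Its
\emph{$h^\ast$-polynomial} is given by
\[ \sum_{m \ge 0} \#(m\qQ \cap \ZZ^n) \, t^m =
   \frac{h^\ast(\qQ,t)}{(1-t)^{n+1}}. \]
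Let $C_\qQ \subset \RR^{n+1}$ be the cone spanned by
$\qQ \times \{1\}$. Each facet of $C_\qQ$ is the zero set of a unique
primitive integral linear form which is nonnegative on $C_\qQ$. The
polytope $\qQ$ is \emph{Gorenstein} if there is a point
$c \in \ZZ^{n+1}$ at which all these forms take the value $1$. The last
coordinate $k$ of $c$ is the \emph{index} of $\qQ$. In this case
$h^\ast(\qQ,t)$ is palindromic of degree $s = n+1-k$, so that
\begin{equation} \label{eq:gamma}
h^\ast(\qQ,t) = \sum_{i=0}^{\lfloor s/2 \rfloor}
\gamma_i(\qQ) \, t^i (1+t)^{s-2i}
\end{equation}
for some integers $\gamma_i(\qQ)$. A polynomial which has such an
expansion with nonnegative coefficients is called
\emph{$\gamma$-positive}.

A triangulation of $\qQ$ by lattice simplices is \emph{unimodular} if
its maximal simplices have normalized volume $1$. It is \emph{flag} if
every set of pairwise adjacent vertices is a face, and \emph{quadratic}
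if it is regular, unimodular and flag. The following conjecture was
proposed by Ferroni and Higashitani; see \cite{OT26} for recent work
related to it.

\begin{conjecture}[\cite{FH24}] \label{conj:FH}
The polynomial $h^\ast(\qQ,t)$ is $\gamma$-positive for every Gorenstein
polytope $\qQ$ which has a quadratic triangulation.
\end{conjecture}

The model for this statement is Gal's conjecture
\cite[Conjecture~2.1.7]{Ga05}, according to which the $h$-polynomial of
every flag triangulation of a sphere is $\gamma$-positive. The usual
passage from polytopes to spheres does not derive one from the other. If
$\qQ$ is Gorenstein and has a regular unimodular triangulation, then
$h^\ast(\qQ,t)$ is the $h$-polynomial of a simplicial sphere
\cite{Ath05, BR07}, but the construction does not preserve flagness. For
the order polytope of a graded poset, the sphere of Reiner and Welker
\cite{RW05} is flag when the poset has width two, but not in general.
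Br\"and\'en \cite{Bra04} proved Conjecture~\ref{conj:FH} for these order
polytopes by a different method. The analogous statement for Koszul
Gorenstein algebras is false \cite{DV23}.

Our first main result replaces the single sphere by several smaller or
equidimensional ones, all of which inherit flagness. For a lattice point
$v \in \qQ$ we write $\hat{v} = (v,1)$. For a face $\tau$ of a
triangulation $\tT$, viewed as a set of vertices, we write
$\hat{\tau} = \sum_{v \in \tau} \hat{v}$. We call $\tau$ a \emph{core}
if $\hat{\tau} \equiv c \pmod 2$.

\begin{theorem} \label{thm:cores}
Let $\qQ$ be a Gorenstein polytope of index $k$ and let $\tT$ be a
unimodular triangulation of $\qQ$. Then the link of every core is a
sphere and
\begin{equation} \label{eq:cores}
h^\ast(\qQ,t) = \sum_\tau t^{(\#\tau - k)/2} \, h(\lk_\tT(\tau), t),
\end{equation}
where $\tau$ ranges over the cores of $\tT$.

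In particular, Gal's conjecture implies Conjecture~\ref{conj:FH}, even
without the regularity assumption, and Conjecture~\ref{conj:FH} holds
whenever $h^\ast(\qQ,t)$ has degree at most five.
\end{theorem}

Our second main result is a case of Gal's conjecture which can be used
in~(\ref{eq:cores}). A simplex, or a simplicial cone, in Euclidean space
is \emph{nonobtuse} if the inner normals of any two of its facets have
nonpositive inner product. Equivalently, its dihedral angles are at most
$\pi/2$.

\begin{theorem} \label{thm:fans}
The $h$-polynomial of a complete simplicial fan whose maximal cones are
nonobtuse is $\gamma$-positive.
\end{theorem}

For rational polytopal fans of this kind and of even dimension, Leung
and Reiner \cite{LR02} showed that the last gamma-coefficient is
nonnegative. Theorem~\ref{thm:fans} covers all the coefficients.

A polytope in $\RR^n$ is \emph{alcoved} \cite{LP07} if it is defined by
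inequalities $x_a - x_b \le m_{ab}$, where the $m_{ab}$ are integers,
$a, b \in \{0,1,\dots,n\}$ and $x_0 := 0$. Alcoved polytopes have
quadratic triangulations. Up to unimodular equivalence, they include
order polytopes, Gelfand--Tsetlin polytopes, positroid polytopes
\cite{LP24} and the polar duals of symmetric edge polytopes. The two
theorems combine to settle Conjecture~\ref{conj:FH} for this class.

\begin{theorem} \label{thm:alcoved}
Let $\qQ \subset \RR^n$ be a Gorenstein polytope which has a unimodular
triangulation whose maximal simplices are nonobtuse with respect to some
inner product on $\RR^n$. Then $h^\ast(\qQ,t)$ is $\gamma$-positive.

In particular, every Gorenstein alcoved polytope has a $\gamma$-positive
$h^\ast$-polynomial.
\end{theorem}

We stress that Conjecture~\ref{conj:FH} is not proven here in full
generality. Its general case is reduced to Gal's conjecture, a special
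case of which it contains (see Remark~\ref{rem:converse}).

Theorem~\ref{thm:cores} is proven in Section~\ref{sec:cores}. The argument
resembles the proof of \cite[Proposition~2.2]{Ath26}, where
Athanasiadis establishes $\gamma$-positivity for the lattice points of
composition polytopes. He encodes these points as pairs of sets and
groups together the pairs which differ only in their common elements.
Each group consists of one disjoint pair, together with elements which
may be added freely. Here the role of the disjoint pair is played by the
odd part of a lattice point, and its even part may be varied freely.
Section~\ref{sec:fans} proves Theorem~\ref{thm:fans} by averaging over a
Gaussian vector. Section~\ref{sec:alcoved} proves
Theorem~\ref{thm:alcoved} and gives a combinatorial interpretation of
the numbers $\gamma_i(\qQ)$ for alcoved polytopes (see
Proposition~\ref{prop:alcoved}).

We write $\NN$ for the set of nonnegative integers and $\# S$ for the
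size of a finite set $S$. The \emph{$h$-polynomial} of a
$(d-1)$-dimensional simplicial complex $\Delta$ is
\[ h(\Delta,t) = \sum_{F \in \Delta} t^{\# F} (1-t)^{d - \# F}. \]
The complex $\{\varnothing\}$ is regarded as a sphere of dimension $-1$.
A simplicial fan is identified with its underlying simplicial complex,
whose vertices are the rays.

\section{Cores}
\label{sec:cores}

This section proves Theorem~\ref{thm:cores}. We fix a Gorenstein
polytope $\qQ \subset \RR^n$ of index $k$, its Gorenstein point $c$ and
a unimodular triangulation $\tT$ with vertex set $V$. We set
$M = C_\qQ \cap \ZZ^{n+1}$ and denote by $\deg(x)$ the last coordinate
of $x \in M$, so that
\begin{equation} \label{eq:M}
\sum_{x \in M} t^{\deg(x)} = \frac{h^\ast(\qQ,t)}{(1-t)^{n+1}}.
\end{equation}
Since $\tT$ is unimodular, every $y \in M$ has a unique expression
\begin{equation} \label{eq:expand}
y = \sum_{v \in V} a_v \hat{v}
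\end{equation}
in which $a \in \NN^V$ and the support of $a$ is a face of $\tT$. We
have $\deg(y) = \sum_v a_v$.

The Gorenstein property enters only through the following statement.

\begin{lemma} \label{lem:double}
The map $x \mapsto c + 2x$ is a bijection from $M$ to the set
$M' = \{ y \in M : y \equiv c \pmod 2 \}$. Every point of $M'$ lies in
the interior of $C_\qQ$.
\end{lemma}

\begin{proof}
A lattice point $y$ congruent to $c$ modulo $2$ is equal to $c + 2x$ for
a unique $x \in \ZZ^{n+1}$. Let $\ell$ be one of the primitive forms
which define $C_\qQ$. Then $\ell(y) = 1 + 2\ell(x)$ and $\ell(x)$ is an
integer. Hence $\ell(y) \ge 0$ if and only if $\ell(x) \ge 0$, and in
that case $\ell(y) > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cores}]
Let $\tau$ be a core. Then $\hat{\tau} \in M'$, so by
Lemma~\ref{lem:double} the number
\[ j(\tau) := (\#\tau - k)/2 = \deg\big( (\hat{\tau} - c)/2 \big) \]
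is a nonnegative integer and the barycenter of $\tau$ is an interior
point of $\qQ$. The simplices which contain $\tau$ therefore cover a
neighborhood of this barycenter. Their tangent cones there, taken modulo
the linear space parallel to $\tau$, form a complete simplicial fan
$\Sigma_\tau$ of dimension
\begin{equation} \label{eq:dim}
n + 1 - \#\tau = s - 2j(\tau).
\end{equation}
The underlying complex of $\Sigma_\tau$ is $\lk_\tT(\tau)$, which is
thus a sphere.

For $y \in M$, let $\tau(y)$ be the set of vertices $v$ for which the
coefficient $a_v$ in (\ref{eq:expand}) is odd. This set is a face of
$\tT$ and $y$ is congruent modulo $2$ to the sum of the vectors
$\hat{v}$ with $v \in \tau(y)$. Thus, $y \in M'$ if and only if
$\tau(y)$ is a core.

We now group the points $y \in M'$ according to $\tau(y)$. Given a core
$\tau$, the points with $\tau(y) = \tau$ are exactly those of the form
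\[ y = \hat{\tau} + 2 \sum_{v \in V} b_v \hat{v}, \]
where $b \in \NN^V$ and the union of $\tau$ with the support of $b$ is a
face of $\tT$. Distinct vectors $b$ give distinct points. The condition
on $b$ says that its entries on $\tau$ are arbitrary and that the rest
of its support is a face of $\lk_\tT(\tau)$. The point $x = (y-c)/2$ has
degree $j(\tau) + \sum_v b_v$. By Lemma~\ref{lem:double}, the group of
$\tau$ contributes
\[ \frac{t^{j(\tau)}}{(1-t)^{\#\tau}} \sum_{F \in \lk_\tT(\tau)}
   \left( \frac{t}{1-t} \right)^{\# F} =
   \frac{t^{j(\tau)} \, h(\lk_\tT(\tau),t)}{(1-t)^{n+1}} \]
to the left-hand side of (\ref{eq:M}). Adding these contributions gives
(\ref{eq:cores}).

By (\ref{eq:dim}) and the Dehn--Sommerville relations we may write
\[ h(\lk_\tT(\tau),t) = \sum_i \gamma_i(\lk_\tT(\tau)) \,
   t^i (1+t)^{s - 2j(\tau) - 2i}. \]
Comparing (\ref{eq:cores}) with (\ref{eq:gamma}), we get
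\begin{equation} \label{eq:gamma-cores}
\gamma_i(\qQ) = \sum_\tau \gamma_{i - j(\tau)} (\lk_\tT(\tau)),
\end{equation}
where terms with a negative subscript are zero. If $\tT$ is flag, then
so are its links, and Gal's conjecture implies that every term in
(\ref{eq:gamma-cores}) is nonnegative. Finally, the $h$-polynomial of a
flag sphere of dimension at most four is known to be $\gamma$-positive;
this was deduced in \cite{Ga05} from the theorem of Davis and Okun
\cite{DO01}. If $s \le 5$, then every link in (\ref{eq:gamma-cores}) has
dimension at most four.
\end{proof}

\begin{example} \label{ex:square} \rm
The square $\qQ = [0,2]^2$ is Gorenstein, with $c = (1,1,1)$ and $k=1$.
Let $\tT$ cut each of its four unit squares along the diagonal of slope
$1$. There are three cores. One is the vertex $(1,1)$, whose link is a
hexagon. The other two are the triangles which contain $(0,2)$ and
$(2,0)$; for these, $\hat{\tau}$ equals $(1,5,3)$ and $(5,1,3)$,
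respectively. Equation~(\ref{eq:cores}) reads
\[ h^\ast(\qQ,t) = (1 + 4t + t^2) + t + t = 1 + 6t + t^2. \]
If we use instead the four diagonals through the center, then the center
is the only core and its link is an octagon.
\qed
\end{example}

\begin{remark} \label{rem:converse} \rm
Suppose that $k=1$ and that $\tT$ is the cone from the interior lattice
point $o$ of $\qQ$ over a triangulation $\Delta$ of the boundary. Then
$c = \hat{o}$. Every core contains $o$, since it is an interior face,
and the vectors $\hat{v}$ of a face are linearly independent modulo $2$.
Hence $\{o\}$ is the only core and (\ref{eq:cores}) becomes the known
identity $h^\ast(\qQ,t) = h(\Delta,t)$. When $\tT$ is quadratic,
Conjecture~\ref{conj:FH} for $\qQ$ is therefore Gal's conjecture for
$\Delta$. Thus, Conjecture~\ref{conj:FH} lies between Gal's conjecture
and this special case of it.

Equation~(\ref{eq:cores}) is similar in form to the formula of Betke and
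McMullen \cite{BM85}, which also sums $h$-polynomials of links. For a
unimodular triangulation their formula gives
$h^\ast(\qQ,t) = h(\tT,t)$, the $h$-polynomial of a ball. Passing from
$M$ to $M'$ is what restricts the sum to interior faces.
\end{remark}

\section{Nonobtuse fans}
\label{sec:fans}

This section proves Theorem~\ref{thm:fans}. We distribute the
$h$-polynomial of a fan among its maximal cones and show that the share
of each nonobtuse cone is $\gamma$-positive.

Let $\sS_d$ be the set of positive definite symmetric $d \times d$
matrices with nonpositive off-diagonal entries. For $G \in \sS_d$, let
$X = (X_1,\dots,X_d)$ be a centered Gaussian vector with covariance
matrix $G$ and set
\[ p_G(t) = \EE \big[ \, t^{\# \{ i \, : \, X_i < 0 \}} \big]. \]
For the empty matrix we have $p_G(t) = 1$.

We need one closure property of these matrices. The Schur complement of
$G \in \sS_d$ with respect to an index $i$ is positive definite, and its
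off-diagonal entries satisfy
$G_{lm} - G_{li} G_{im}/G_{ii} \le G_{lm} \le 0$. Hence it belongs to
$\sS_{d-1}$. Applying this twice, we find that the Schur complement with
respect to two indices $i,j$ belongs to $\sS_{d-2}$. This matrix is the
covariance matrix of the remaining coordinates of $X$, conditioned on
$X_i = X_j = 0$.

\begin{proposition} \label{prop:gauss}
For every $G \in \sS_d$ there is a polynomial $\gamma_G(z)$ of degree at
most $d/2$, with nonnegative coefficients, such that
\[ p_G(t) = (1+t)^d \, \gamma_G \!\left( \frac{t}{(1+t)^2} \right). \]
\end{proposition}

\begin{proof}
Let us set
\[ F_G(\lambda) = \EE \Big[ \prod_{i=1}^d
   \big( 1 + \lambda \, \sgn(X_i) \big) \Big]. \]
Since $X$ and $-X$ have the same distribution, this is an even
polynomial in $\lambda$. Hence there is a polynomial $\gamma_G(z)$, of
degree at most $d/2$, such that
\begin{equation} \label{eq:gammaG}
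\gamma_G \big( (1-\lambda^2)/4 \big) = 2^{-d} F_G(\lambda).
\end{equation}
For $\lambda = (1-t)/(1+t)$ we have $(1-\lambda^2)/4 = t/(1+t)^2$, while
$(1+t)(1 + \lambda \, \sgn(X_i))/2$ equals $1$ if $X_i > 0$ and $t$ if
$X_i < 0$. This gives the stated formula for $p_G(t)$.

We show by induction on $d$ that $\gamma_G(z)$ has nonnegative
coefficients. Its constant term $2^{-d} F_G(1)$ is the probability that
all $X_i$ are positive. This settles the cases $d \le 1$. For $d \ge 2$
it remains to consider the derivative of $\gamma_G(z)$. We have
\[ F'_G(\lambda) = \sum_{i=1}^d \EE [f_i(X)], \qquad
   f_i(x) = \sgn(x_i) \prod_{j \ne i}
   \big( 1 + \lambda \, \sgn(x_j) \big). \]

Let us fix $i$. For $0 \le u \le 1$, let $G(u)$ be obtained from $G$ by
multiplying the off-diagonal entries in row $i$ and column $i$ by $u$.
The block diagonal matrix $G(0)$ is positive definite and $G(u)$ is a
convex combination of $G(0)$ and $G$, so $G(u) \in \sS_d$. Let
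$\varphi_u$ be the centered Gaussian density with covariance matrix
$G(u)$ and set
\[ I(u) = \int_{\RR^d} f_i(x) \varphi_u(x) \, dx. \]
Then $I(1) = \EE[f_i(X)]$. Moreover $I(0) = 0$, since for $u=0$ the
$i$th coordinate is symmetric and independent of the others.

The Fourier transform of $\varphi_u$ is
$\exp(-\theta^{\sf T} G(u) \theta/2)$. Differentiating it in $u$ gives
Plackett's identity \cite{Pl54}, namely
\[ \frac{\partial \varphi_u}{\partial u} = \sum_{j \ne i} G_{ij} \,
   \frac{\partial^2 \varphi_u}{\partial x_i \, \partial x_j}. \]
For every rapidly decreasing smooth function $\psi$ on $\RR$,
\[ \int_\RR \sgn(x) \psi'(x) \, dx = -2\psi(0), \qquad
   \int_\RR \big( 1 + \lambda \, \sgn(x) \big) \psi'(x) \, dx =
   -2\lambda \psi(0). \]
Differentiation under the integral sign is justified because the
matrices $G(u)$ form a compact set of positive definite matrices. We
integrate first in $x_i$ and $x_j$ and obtain
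\begin{align*}
I'(u) & = 4\lambda \sum_{j \ne i} G_{ij} \int_{x_i = x_j = 0} \
\prod_{l \ne i,j} \big( 1 + \lambda \, \sgn(x_l) \big) \, \varphi_u(x)
\\ & = 4\lambda \sum_{j \ne i} G_{ij} \, a_{ij}(u) \,
F_{H_{ij}(u)} (\lambda).
\end{align*}
Here $a_{ij}(u) > 0$ is the value at the origin of the marginal density
of $(x_i,x_j)$ under $\varphi_u$, and $H_{ij}(u) \in \sS_{d-2}$ is the
Schur complement of $G(u)$ with respect to $i$ and $j$. Both depend
continuously on $u$.

Integrating over $u$ and summing over $i$, we get
\[ F'_G(\lambda) = 4\lambda \sum_{i \ne j} G_{ij} \int_0^1 a_{ij}(u) \,
   F_{H_{ij}(u)}(\lambda) \, du, \]
where the sum is over ordered pairs. We now set $z = (1-\lambda^2)/4$.
By (\ref{eq:gammaG}) we have
$F'_G(\lambda) = -2^{d-1} \lambda \, \gamma'_G(z)$ and
$F_H(\lambda) = 2^{d-2} \gamma_H(z)$ for $H \in \sS_{d-2}$. Therefore,
\begin{equation} \label{eq:derivative}
\gamma'_G(z) = 2 \sum_{i \ne j} (-G_{ij}) \int_0^1 a_{ij}(u) \,
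\gamma_{H_{ij}(u)}(z) \, du.
\end{equation}
Since $-G_{ij} \ge 0$, the right-hand side has nonnegative coefficients
by the induction hypothesis. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fans}]
Let $\Sigma$ be such a fan in $\RR^d$. For a maximal cone $\sigma$ with
rays $v_1,\dots,v_d$, let $\alpha_i$ be an inner normal of the facet
opposite to $v_i$. The Gram matrix $G_\sigma$ of
$\alpha_1,\dots,\alpha_d$ belongs to $\sS_d$.

Let $\xi \in \RR^d$ lie on no hyperplane spanned by a facet of a maximal
cone, and let $N_\xi(\sigma)$ be the set of rays $v_i$ of $\sigma$ with
$\langle \alpha_i, \xi \rangle < 0$. Consider a cone $\tau \in \Sigma$
and a point $x$ in its relative interior. For small $\varepsilon > 0$,
the point $x + \varepsilon \xi$ lies in the interior of exactly one
maximal cone, and that cone contains $\tau$. A maximal cone
$\sigma \supseteq \tau$ has this property if and only if
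$\langle \alpha_i, \xi \rangle > 0$ for every ray $v_i$ of $\sigma$ not
in $\tau$, that is, if and only if $N_\xi(\sigma) \subseteq \tau$. Thus,
the Boolean intervals $[N_\xi(\sigma), \sigma]$ partition $\Sigma$ and
\[ h(\Sigma,t) = \sum_\sigma \
   \sum_{N_\xi(\sigma) \subseteq \tau \subseteq \sigma}
   t^{\#\tau} (1-t)^{d - \#\tau} = \sum_\sigma t^{\# N_\xi(\sigma)}. \]

This holds almost surely if $\xi$ is a standard Gaussian vector. In that
case the vector with coordinates $\langle \alpha_i, \xi \rangle$ is
centered Gaussian with covariance matrix $G_\sigma$. Taking expectations
gives
\begin{equation} \label{eq:share}
h(\Sigma,t) = \sum_\sigma p_{G_\sigma}(t),
\end{equation}
and Proposition~\ref{prop:gauss} applies to every summand.
\end{proof}

\begin{example} \label{ex:coxeter} \rm
The chambers of a finite reflection group $W$ are congruent and
nonobtuse, so (\ref{eq:share}) shows that the $W$-Eulerian polynomial is
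$\# W \cdot p_G(t)$, where $G$ is the Gram matrix of the simple roots.
This gives a proof of its $\gamma$-positivity which does not use the
classification; for a proof which does, see \cite{Ste08}.

For $d=3$ and unit normals we have $\gamma_H(z) = 1/2$ and
$a_{ij}(u) = (2\pi)^{-1} (1 - u^2 G_{ij}^2)^{-1/2}$. By
(\ref{eq:derivative}), the coefficient of $z$ in $\gamma_G(z)$ is then
$\pi^{-1} \sum_{i<j} \arcsin |G_{ij}|$. In type $A_3$ this equals $1/3$,
in agreement with
\[ 1 + 11t + 11t^2 + t^3 = (1+t)^3 + \tfrac{24}{3} \, t(1+t). \]
\qed
\end{example}

\begin{remark} \label{rem:LR} \rm
The normal fan of a simple polytope satisfies the hypothesis of
Theorem~\ref{thm:fans} exactly when no two-dimensional face of the
polytope has an acute angle. This class of polytopes was considered by
Leung and Reiner \cite{LR02}. Their inequality for the last
gamma-coefficient holds more generally for rational polytopal fans in
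which the star of every ray is convex. Our argument does not reach that
larger class. Interpolating between covariance matrices by means of
Plackett's identity is the standard way to prove Gaussian comparison
inequalities.
\end{remark}

\section{Alcoved polytopes}
\label{sec:alcoved}

This section proves Theorem~\ref{thm:alcoved} and makes
Equation~(\ref{eq:cores}) explicit for alcoved polytopes.

We first recall some standard facts; see \cite{LP07}. Let
$\bone = (1,\dots,1) \in \ZZ^n$ and order $\ZZ^n$ coordinatewise. The
hyperplanes $x_a - x_b = m$, for $0 \le a < b \le n$ and $m \in \ZZ$,
form a unimodular triangulation of $\RR^n$. Its faces are the chains
$v_0 < v_1 < \cdots < v_p$ in $\ZZ^n$ with $v_p \le v_0 + \bone$, and
its maximal simplices are called \emph{alcoves}. It restricts to a
triangulation of every alcoved polytope.

\begin{proof}[Proof of Theorem~\ref{thm:alcoved}]
Let $\tT$ be a triangulation as in the statement and let $\tau$ be a
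core. We realize the fan $\Sigma_\tau$ of Section~\ref{sec:cores} in the
orthogonal complement of the linear space parallel to $\tau$. A maximal
cone of $\Sigma_\tau$ comes from a maximal simplex
$\sigma \supseteq \tau$, and its inner normals are those of the facets
of $\sigma$ which contain $\tau$. Hence this cone is nonobtuse. By
Theorem~\ref{thm:fans}, every term of (\ref{eq:gamma-cores}) is
nonnegative. This proves the first statement.

For the second, we identify $\RR^n$ with $\RR^{n+1}/\RR(1,\dots,1)$ and
use the inner product induced by the standard one on $\RR^{n+1}$. The
inner normals of an alcove are then the vectors
$e_{w(a)} - e_{w(a+1)}$, where $w$ is a permutation of $\{0,1,\dots,n\}$
and $a$ is taken modulo $n+1$. Any two of them have nonpositive inner
product, so the first statement applies.
\end{proof}

The first statement also applies to Gorenstein polytopes defined by
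integer bounds on the coordinates $x_a$ and even integer bounds on the
forms $x_a \pm x_b$. Such a polytope is triangulated by images of the
nonobtuse unimodular simplex $1 \ge x_1 \ge \cdots \ge x_n \ge 0$ under
signed permutations and translations by $2\ZZ^n$.

Now let $\qQ \subset \RR^n$ be a Gorenstein alcoved polytope, with
Gorenstein point $c = (c_1,\dots,c_n,k)$, and set $c_0 = 0$. For
$j \in \NN$, $x \in j\qQ \cap \ZZ^n$ and a residue $r$ modulo $k+2j$,
let
\[ b_r(j,x) = \# \{ a \in \{0,1,\dots,n\} :
   c_a + 2x_a \equiv r \!\! \pmod{k+2j} \}. \]
We denote by $A_b(t)$ the Eulerian polynomial which counts permutations
of $\{1,\dots,b\}$ by descents, for $b \ge 1$, and set $A_0(t) = 0$. Let
$D_b$ be the set of these permutations which have no two consecutive
descents and no descent at position $b-1$, with $D_0 = \varnothing$.
Foata and Sch\"utzenberger \cite{FS70} showed that
\begin{equation} \label{eq:FS}
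A_b(t) = \sum_{w \in D_b} t^{\des(w)} (1+t)^{b-1-2\,\des(w)}.
\end{equation}

\begin{proposition} \label{prop:alcoved}
For every Gorenstein alcoved polytope $\qQ \subset \RR^n$,
\begin{equation} \label{eq:alcoved}
h^\ast(\qQ,t) = \sum_{j \ge 0} \ \sum_{x \in j\qQ \cap \ZZ^n} t^j
\prod_{r \in \ZZ/(k+2j)} A_{b_r(j,x)}(t).
\end{equation}
Consequently, $\gamma_i(\qQ)$ is the number of tuples $(j,x,(w_r))$ with
$j \in \NN$, $x \in j\qQ \cap \ZZ^n$ and $w_r \in D_{b_r(j,x)}$ for
every residue $r$, such that $j + \sum_r \des(w_r) = i$.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:cores} to the triangulation $\tT$ of $\qQ$ by
alcoves. Given $j$ and $x$, let $m = k+2j$ and $u_a = c_a + 2x_a$ for
$0 \le a \le n$, and write $u = (u_1,\dots,u_n)$. By
Lemma~\ref{lem:double}, the cores $\tau$ with $j(\tau) = j$ correspond
to those $x \in j\qQ \cap \ZZ^n$ for which all coefficients in the
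expansion (\ref{eq:expand}) of $(u,m)$ are $0$ or $1$.

To find this expansion, let $v_r = \lfloor (u + r\bone)/m \rfloor$ for
$0 \le r < m$, where integer parts are taken coordinatewise. Then
\[ v_0 + v_1 + \cdots + v_{m-1} = u, \qquad
   v_0 \le v_1 \le \cdots \le v_{m-1} \le v_0 + \bone. \]
The distinct vectors among the $v_r$ thus form a face which contains
$u/m \in \qQ$ in its relative interior. This face belongs to $\tT$, so
the expansion is $(u,m) = \sum_r \hat{v}_r$. For $1 \le r < m$, the
difference $v_r - v_{r-1}$ is the indicator vector of the set of indices
$a$ with $u_a \equiv -r \pmod m$. Since $u_0 = 0$, the $v_r$ are
pairwise distinct if and only if $u_0, u_1,\dots,u_n$ represent all
residues modulo $m$. This happens exactly when the product in
(\ref{eq:alcoved}) is nonzero.

Suppose that it does and let $\tau$ be the corresponding core, whose
barycenter is $u/m$. A hyperplane of the arrangement with normal form
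$x_a - x_b$ passes through this point if and only if
$u_a \equiv u_b \pmod m$. Hence $\Sigma_\tau$ is the product of the
braid fans on the residue classes. The braid fan on $b$ elements has
$h$-polynomial $A_b(t)$, so
$h(\lk_\tT(\tau),t) = \prod_r A_{b_r(j,x)}(t)$. This proves
(\ref{eq:alcoved}). The last statement follows from (\ref{eq:FS}), since
$\sum_r (b_r(j,x) - 1) = s - 2j$.
\end{proof}

\begin{example} \label{ex:chains} \rm
Let $\qQ$ be the order polytope of two disjoint $p$-element chains. Then
$h^\ast(\qQ,t) = \sum_i \binom{p}{i}^2 t^i$ and
$c = (1,\dots,p,1,\dots,p,p+1)$. The points $c+2(x,j)$ correspond to the
pairs $(S,T)$ of $p$-element subsets of $\{1,\dots,p+2j\}$ in each of
which the $i$th smallest element has the parity of $i$. Such a pair is a
core if and only if $S \cup T = \{1,\dots,p+2j\}$. Each of the $p-2j$
common elements then contributes a factor $A_2(t) = 1+t$.

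For a core, the parity condition says that the elements of
$S \smallsetminus T$ come in pairs of consecutive integers, and so do
those of $T \smallsetminus S$. There are thus $p!/(j! \, j! \, (p-2j)!)$
cores with $j(\tau) = j$, and we recover the identity
\[ \sum_{i=0}^p \binom{p}{i}^2 t^i = \sum_{j=0}^{\lfloor p/2 \rfloor}
   \binom{p}{j} \binom{p-j}{j} t^j (1+t)^{p-2j} \]
of \cite[Example~2.3]{Ath26}.
\qed
\end{example}

\begin{example} \label{ex:graph} \rm
Let $\Gamma$ be a connected graph on the vertex set $\{0,1,\dots,n\}$
and let $\qQ_\Gamma$ be defined by the inequalities $|x_a - x_b| \le 1$
for the edges $\{a,b\}$ of $\Gamma$. This is the polar dual of the
symmetric edge polytope of $\Gamma$. It is alcoved and Gorenstein, with
$c = (0,\dots,0,1)$. Multiplication by $2$ permutes the residues modulo
$2j+1$, so (\ref{eq:alcoved}) becomes
\[ h^\ast(\qQ_\Gamma,t) = \sum_{j \ge 0} \
   \sum_{x \in j\qQ_\Gamma \cap \ZZ^n} t^j \prod_{r \in \ZZ/(2j+1)}
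   A_{\# \{ a \, : \, x_a \equiv r \}}(t), \]
where $a$ ranges over $\{0,1,\dots,n\}$. In particular, this polynomial
is $\gamma$-positive for every $\Gamma$. For cycles, this also follows
from the stronger positivity result of Ohsugi and Tsuchiya \cite{OT26}.
By contrast, symmetric edge polytopes themselves need not be
$\gamma$-positive \cite{Fer26}.
\qed
\end{example}

\begin{remark} \label{rem:branden} \rm
For order polytopes of graded posets, an expansion of $h^\ast(\qQ,t)$
into shifted products of Eulerian polynomials is due to Br\"and\'en
\cite{Bra04}, who obtained it by splitting sign-graded posets into
ordinal sums of antichains. Proposition~\ref{prop:alcoved} shows that
such an expansion exists for every Gorenstein alcoved polytope, and
Theorem~\ref{thm:cores} identifies its terms as $h$-polynomials of
links.
\end{remark}

\end{document}
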